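# The Master Equation for the Prepotential at Arbitrary Rank and the Integrality of its Monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one loop prepotential of N=2 heterotic vacua is recovered from the one loop Kähler metric by an exact differential equation, valid for any number of vector multiplets. The equation corrects and extends the rank three and rank four master equations of Kokorelis. We solve it for every Narain lattice that contains a unimodular hyperbolic plane. The monodromy of the solution under the Fricke inversion is found in closed form, and its monodromies under the whole discriminant kernel are shown to be rational. We then prove that they are integral exactly when the cubic and gravitational couplings obey Wall's conditions and the lower terms take their Calabi–Yau values. This establishes at all ranks a relation that Enoki, Sato and Watari had found in examples.

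## 1 Introduction

The duality between N=2 heterotic strings and type IIA strings on K3-fibred Calabi–Yau threefolds is tested by comparing prepotentials. At weak coupling the heterotic prepotential is $\frac12St^2+f(t)$, where $S$ is the dilaton and $f$ is the one loop correction. One needs to know how $f$ follows from a string amplitude, and how it transforms under T-duality.

Derivatives of $f$ were computed in [2,3] for rank four and in [4] for rank three. Its trilogarithmic expansion was found in [5] and extended in [8,9]. Kokorelis [1] proposed to obtain $f$ itself, at ranks three and four, by applying antiholomorphic derivatives to the one loop Kähler metric. His master equations leave out the complex conjugate part of the amplitude. They cannot be identities, since $f=1$ has zero amplitude. At rank four the conjugate terms are kept in [6,7].

The metric fixes $f$ only up to a real quadratic form in the periods. Dualities shift $f$ by such forms, and Dirac quantization requires the shifts to be integral. These monodromies are known analytically at rank four [2,7], and in rank three models with a known mirror [4,13].

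Enoki and Watari [11], and with Sato [12], used integrality to constrain vacua for which no geometry is known. Their method covers one lattice at rank four and the rank three lattices $\langle2N\rangle$, where they evaluated the periods numerically for $N\le6$ and $N=11$. In every case the linear term $b$ of $f$ agreed modulo 24 with the coefficient $c_2$ of the gravitational coupling. A general argument for this was noted as missing in [10], and [12] speculated that it holds for every lattice. Related rationality theorems for level one meromorphic modular forms appear in [16].

In section two we fix the notation and state the results we borrow. In section three we derive the exact master equation at any rank. In section four we solve it, compute the Fricke monodromy, and bound the denominators of all monodromies. In section five we prove the necessary and sufficient condition for integrality, which includes $b\equiv c_2$. In section six we apply it to rank three models and to models with Wilson lines.

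## 2 Properties of the N=2 vacua and their one loop integrals

*Generalities*

Let $\Lambda$ be any even lattice of signature $(1,n-1)$, $n\ge1$, with bilinear form $C$. The Narain lattice is $L=H\oplus\Lambda$. The hyperbolic plane $H$ has isotropic generators $e_0,e_\sharp$ with $e_0\cdot e_\sharp=-1$. The model has rank $n+2$.

The moduli $t\in\Lambda\otimes\mathbb C$ range over the tube in which $y=\operatorname{Im}t$ lies in the positive cone. The periods are
$$X=e_0+t+\xi e_\sharp,\qquad \xi=\tfrac12t^2 .$$

The duality group $\Gamma$ consists of the isometries of $L$ that preserve the tube and act trivially on $L^\vee/L$. It acts by $(f|\gamma)(t)=((\gamma X)^0)^2f(\gamma t)$. It contains the shifts $\mathsf T_x:t\mapsto t+x$ for $x\in\Lambda$, and the Fricke inversion
$$W:e_0\leftrightarrow-e_\sharp,\qquad (f|W)(t)=\xi^2f(-t/\xi).$$

Let $\mathcal Q$ be the space of polynomials $\frac12M_{IJ}X^IX^J$ with $M$ real and symmetric. Let $\mathcal Q_{\mathbb Z}$ be the lattice of those with $M$ integral in a basis of $L$. A monodromy lies in $Sp(2n+4,\mathbb Z)$ exactly when its shift $f|\gamma-f$ is in $\mathcal Q_{\mathbb Z}$ [3,11].

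The supersymmetric index is a weakly holomorphic modular form $F=(F_{[\lambda]})$ of weight $-1-n/2$ for the Weil representation of $L$, with integer coefficients. We write $c(\lambda)$ and $\hat c(\lambda)$ for the coefficients of $q^{\lambda^2/2}$ in $F_{[\lambda]}$ and $E_2F_{[\lambda]}$. Thus $\hat c\equiv c$ mod 24. We write $c_0(k)$ for the coefficient of $q^k$ in $F_{[0]}$.

Poles of any order $k_0$ are allowed. Vectors with $-2k_0\le\lambda^2<0$ define *divisors* $\lambda\cdot X=0$. Those in $\Lambda^\vee$ also define *walls*, which cut the positive cone into chambers.

In sections five and six we assume

**(E)** $c_0(k)$ is even for $k\le0$.

This holds in a heterotic vacuum, where $k_0=1$, $c_0(-1)=-2$ and $c_0(0)=2(n_H-n_V)$.

*World-sheet integrals*

Let $M$ be an even lattice with $\sigma\le2$ positive directions. For an almost holomorphic form $G$ of the appropriate weight, put
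$$\Phi_M(G)=\int^{\rm reg}_{\mathcal F}\frac{d^2\tau}{\tau_2^{2-\sigma/2}}\sum_{\lambda\in M^\vee}G_{[\lambda]}\,q^{-\lambda^2/2}e^{-2\pi\tau_2\lambda_+^2},$$
where $\lambda_+$ is the projection on the positive directions. Let $G(\lambda)$ be the $\tau_2$-dependent coefficient of $q^{\lambda^2/2}$ in $G_{[\lambda]}$. We use three results of Borcherds [14].

**(B1)** (Theorem 6.2.) The function $\Phi_M$ is real analytic away from the loci $\lambda_+=0$. Each $\lambda\ne0$ contributes there the singularity of $\int_1^\infty d\tau_2\,\tau_2^{\sigma/2-2}G(\lambda)e^{-2\pi\tau_2\lambda_+^2}$.

**(B2)** (Theorem 7.1.) Let $M=H\oplus M_0$, and let $e\in H$ be primitive and isotropic with $e_+^2$ small. Then
$$\Phi_M=\frac{\Phi_{M_0}}{\sqrt{2e_+^2}}+\sqrt{\frac2{e_+^2}}\sum_{w\in M_0^\vee}\sum_{j>0}e^{2\pi ijw\cdot\mu}\int_0^\infty\frac{d\tau_2\,G(w)}{\tau_2^{(5-\sigma)/2}}\,e^{-\frac{\pi j^2}{2\tau_2e_+^2}-2\pi\tau_2w_+^2},$$
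with the $w=0$ term regularized. For $M=L$ one has $e_+^2=1/y^2$, $\mu=\operatorname{Re}t$ and $w_+^2=(w\cdot y)^2/y^2$.

**(B3)** (Theorems 9.2 and 10.3.) For a weakly holomorphic $\phi$ of weight $-2$, the integral of $\hat E_2\phi$ over $\mathcal F$ is $\frac\pi6[E_2^2\phi]_0$. Here $\hat E_2=E_2-3/\pi\tau_2$, and $[\ ]_0$ denotes the constant term. For holomorphic $G$, the function $|y|\Phi_\Lambda(G)$ is linear in each chamber.

The gravitational threshold and the Kähler metric amplitude are the $\Gamma$-invariant functions
$$\mathcal G=\Phi_L(\hat E_2F),\qquad \mathcal I=\frac{\Phi_L(RF)}{4\pi(n+2)},\qquad R=q\partial_q+\frac{n+2}{8\pi\tau_2}.\tag{2.1}$$
Integration by parts turns $\mathcal I$ into the amplitude of [1], up to normalization. We have $RF=\partial^SF-\frac{n+2}{24}\hat E_2F$, where $\partial^S$ is the Serre derivative.

## 3 One loop prepotential: the master equation

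*The Kähler metric*

The Kähler potential is $-\log y^2-\log(\operatorname{Im}S+V)$, with Green–Schwarz term
$$V[f]=\operatorname{Im}(f-iy\cdot\partial f)/y^2 .$$
Put $u=t-\bar t$ and $B=f-\frac12u\cdot\partial f$, so that $V=-4\operatorname{Im}(B/u^2)$. The tree level Laplacian is $\Delta=(\frac12u^2C^{ab}-u^au^b)\partial_a\bar\partial_b$. With $\Box=C^{ab}\partial_a\partial_b$, differentiation gives $\Delta(B/u^2)=(n+2)B/u^2+\frac14\Box f$. The trace of the one loop metric is therefore proportional to
$$\mathcal I[f]:=\frac{\Delta V[f]}{n+2}=V[f]-\frac{\operatorname{Im}\Box f}{n+2}.\tag{3.1}$$

This expression is covariant. For $\tilde f=(X^0)^2f(X^a/X^0)$ we have
$$V=\operatorname{Im}(\bar X^I\partial_I\tilde f)/(X\cdot\bar X).\tag{3.2}$$
Any other homogeneous extension of $f$ off the cone $X^2=0$ changes (3.2) by a pluriharmonic function, which $\Delta$ annihilates. Hence $\mathcal I[f|\gamma]=\mathcal I[f]\circ\gamma$. Also $\mathcal I[Q]=0$ for $Q\in\mathcal Q$, because $M_{IJ}X^I\bar X^J$ is real.

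*Inverting the metric*

We use the weight lowering operator (compare [15])
$$\mathcal L=(u^2)^2\,\bar\Box+2(n-2)\,u^2\,u\cdot\bar\partial .$$
It annihilates holomorphic functions and obeys $\mathcal L(\varphi/u^2)=2n\varphi+2n\,u\cdot\bar\partial\varphi+u^2\bar\Box\varphi$. For $\varphi=B$ and for $\varphi=\bar B=\bar f+\frac12u\cdot\bar\partial\bar f$ this gives
$$\mathcal L(B/u^2)=2nf,$$
$$\mathcal L(\bar B/u^2)=2n\big(\bar f+u\cdot\bar\partial\bar f+\tfrac12u^au^b\bar\partial_a\bar\partial_b\bar f\big)+\tfrac12u^2\,u\cdot\bar\partial\,\bar\Box\bar f .\tag{3.3}$$

For a holomorphic $\varphi$ and a point $s$, put $v=t-s$ and define
$$(\Pi_s\varphi)(t)=\varphi+v\cdot\partial\varphi+\tfrac12v^av^b\partial_a\partial_b\varphi+\frac{v^2\,v\cdot\partial\Box\varphi}{2(n+2)}+\frac{(v^2)^2\,\Box^2\varphi}{8n(n+2)},$$
with $\varphi$ and its derivatives evaluated at $s$. This is a projection onto $\mathcal Q\otimes\mathbb C$.

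Now $\mathcal I[f]=2i(B-\bar B)/u^2+\frac{i}{2(n+2)}(\Box f-\bar\Box\bar f)$. Inserting (3.3), we find
$$\hat f(t,\bar t):=\frac1{4in}\,\mathcal L\,\mathcal I[f]=f(t)-(\Pi_{\bar t}\bar f)(t).\tag{3.4}$$

Real analyticity allows us to freeze $\bar t=\bar t_0$ in (3.4). Put $\mathcal N(t_0)=\Pi_{t_0}f\in\mathcal Q\otimes\mathbb C$. Then $\hat f(\cdot,\bar t_0)=f-\overline{\mathcal N(t_0)}$, and therefore
$$\Pi_{t_0}\hat f(\cdot,\bar t_0)=2i\operatorname{Im}\mathcal N(t_0).\tag{3.5}$$
Combining the last two relations proves the following.

**Result 1 (master equation).** *For every $n\ge1$ and every base point $t_0$,*
$$f=\frac1{4in}\Big(1-\tfrac12\Pi_{t_0}\Big)\Big[\mathcal L\,\mathcal I[f]\Big]_{\bar t=\bar t_0}+\operatorname{Re}\mathcal N(t_0).\tag{3.6}$$
*The last term lies in $\mathcal Q$. Thus the amplitude determines $f$, without any integration, up to exactly $\mathcal Q$.*

For $t^2=2TU$ the amplitude of [1] is $-2\mathcal I$, and $\mathcal L=8(T-\bar T)^2(U-\bar U)^2\partial_{\bar T}\partial_{\bar U}$. The rank four equation of [1] is (3.4) without its last term. In this case $\hat f$ plays the role of the harmonic prepotential of [7].

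*Continuation*

By (3.5), $\operatorname{Im}\mathcal N$ is a differential operator applied to the amplitude. Suppose that a real analytic function on a connected domain equals $\mathcal I[f]$ near one point. Then $\operatorname{Im}\mathcal N$ extends over the domain and remains pluriharmonic. So $\mathcal N$, and with it $f(t)=\mathcal N(t)(t)$, continues along every path. Its branches differ by elements of $\mathcal Q$.

## 4 One loop prepotential from the string amplitude

### 4.1 The cubic term

Define
$$p(y)=-\frac{|y|^3}{192\sqrt2\,\pi}\,\Phi_\Lambda(\hat E_2F).$$
The singular parts of $\int_1^\infty\tau_2^{-3/2}e^{-A\tau_2}d\tau_2$ and $\int_1^\infty\tau_2^{-5/2}e^{-A\tau_2}d\tau_2$ are $-2\sqrt{\pi A}$ and $\frac43\sqrt\pi A^{3/2}$. By (B1), $p$ is continuous, and its analytic expressions on the two sides of a wall differ by
$$p_+-p_-=\sum_w\Big[\tfrac16c(w)(w\cdot y)^3+\tfrac1{24}\hat c(w)(w\cdot y)\,y^2\Big].\tag{4.1}$$
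The sum runs over the $w\in\Lambda^\vee$ normal to the wall and positive on the $+$ side.

*Lattices with a second hyperbolic plane*

Let $\Lambda=H\oplus K(-1)$, with $y=(T,U,z)$ and $y^2=2TU-z^2$. The function $\phi=\sum_{r\in K^\vee}F_{[r]}q^{r^2/2}$ is modular of weight $-2$. Apply (B2) with $e_+^2=U^2/y^2$, $\mu=z/U$ and $w_+=0$. The sums over $j$ are Fourier series of Bernoulli polynomials, and for large $T$ we obtain
$$p=-\frac{U^3}{48}\sum_rc(r)B_4\big(\{\tfrac{r\cdot z}U\}\big)-\frac{Uy^2}{96}\sum_r\hat c(r)B_2\big(\{\tfrac{r\cdot z}U\}\big)-\frac{(y^2)^2}{2304\,U}[E_2^2\phi]_0 .$$

Take $z$ small and generic, and let $r>0$ mean $r\cdot z>0$. The terms in $1/U$ cancel by (A.1). With the integers $A_i$ of (A.2), what remains is
$$p=p_0+\Big[\tfrac1{24}\sum_{r>0}\hat c(r)\,r\cdot z+\tfrac{10A_3+A_1}{12}U+\tfrac{A_2}2T\Big]\xi,\tag{4.2}$$
$$p_0=-\tfrac{A_3}6U^3+\tfrac1{12}\sum_{r>0}c(r)(r\cdot z)^3-\tfrac U{24}\Sigma(z,z)-\tfrac T{24}\hat\Sigma(z,z)-\tfrac{A_2}4Tz^2 .$$
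Here $\Sigma=\sum_{r>0}c(r)\,r\otimes r$, and $\hat\Sigma$ is the same sum with $\hat c$. Similar formulas appear in [5,9]. By (4.1) and (4.2), $24p$ is a cubic polynomial with integer coefficients in every chamber.

*Raising the rank*

Let $\psi(\tau,z)$ be a weakly holomorphic Jacobi form of weight zero with integer coefficients, whose index is a positive definite even lattice $D$. Put $\psi_0=\psi(\tau,0)$. The product $F\psi$ defines an index $F'$ for $\Lambda'=\Lambda\oplus D(-1)$. The lattice sum factorizes at $z=0$, so
$$p[F'](y,0)=p[\psi_0F](y).\tag{4.3}$$

Following the embedding trick of [14, §8], take $\psi=\Theta_D/\eta^{24}$ for the Niemeier lattices with 72 and 48 roots. The two functions $\psi_0$ differ by 24. Both lattices $\Lambda'$ split off a hyperbolic plane [18, Corollary 1.13.5]. Hence $24p[F]$ is the difference of two restrictions of the previous case, and $p$ is a rational cubic in each chamber of any $\Lambda$.

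### 4.2 The solution and its singularities

For $y^2$ large and $y$ in a chamber $\mathcal C$, define
$$f(t)=p(t)+\frac1{(2\pi i)^3}\Big[\tfrac12c(0)\zeta(3)+\sum_{w\cdot y>0}c(w)\,\mathrm{Li}_3(e^{2\pi iw\cdot t})\Big].\tag{4.4}$$

If $G(w)=g(w)+g'(w)/\tau_2$, the integrals in (B2) are elementary and give
$$\Phi_L(G)=\frac{|y|}{\sqrt2}\Phi_\Lambda(G)-g(0)(\log y^2+\text{const})+4\operatorname{Re}\sum g(w)\mathrm{Li}_1$$
$$+\frac4{\pi y^2}\operatorname{Re}\Big[\tfrac12g'(0)\zeta(3)+\sum g'(w)(\mathrm{Li}_3+2\pi\,w\cdot y\,\mathrm{Li}_2)\Big].$$
Since $V[p]=2p(y)/y^2$, the choice $G=\hat E_2F$ yields
$$\mathcal G=-96\pi V[f]+4\operatorname{Re}\sum_{w\cdot y>0}\hat c(w)\mathrm{Li}_1(e^{2\pi iw\cdot t})-\hat c(0)\log y^2+\text{const}.\tag{4.5}$$
The choice $G=RF$ yields
$$4\pi(n+2)(\mathcal I-\mathcal I[f])=\frac{|y|}{\sqrt2}\Phi_\Lambda(\partial^SF)+4\pi\,\Box p(y).$$

By (4.5), $\mathcal I[f]$ is a multiple of $\Delta\mathcal G$ plus a constant. So the left side extends to a $\Gamma$-invariant real analytic function off the divisors. The right side is linear in $y$ by (B3). A linear function of $y$ that is invariant under $W$ vanishes. Therefore
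$$\mathcal I=\mathcal I[f],\qquad \Box p=-\frac{|y|}{4\sqrt2\,\pi}\Phi_\Lambda(\partial^SF).\tag{4.6}$$
Thus (4.4) solves the master equation, and it continues along every path that avoids the divisors.

Near a divisor, (B1) says that each pair $\pm\lambda$ contributes $-(2\hat c+12c\,\lambda_+^2)\log\lambda_+^2$ to $\mathcal G$, where $\lambda_+^2=|\lambda\cdot X|^2/y^2$. By (3.2), the function
$$f_\lambda=-\frac{c(\lambda)}{4\pi i}(\lambda\cdot X)^2\log(\lambda\cdot X)$$
produces the same singularity in $\Delta\mathcal G$. By the continuation argument of section three, $f-\sum f_\lambda$ is then holomorphic across the divisors. A counterclockwise loop around $\lambda\cdot X=0$ therefore adds
$$-\tfrac12c(\lambda)(\lambda\cdot X)^2\in\mathcal Q_{\mathbb Z}\tag{4.7}$$
for each pair $\pm\lambda$, as expected from [2].

For $\gamma\in\Gamma$ and a choice of path, Result 1 gives $P_\gamma:=f|\gamma-f\in\mathcal Q$. By (4.7), its class $\kappa(\gamma)\in\mathcal Q/\mathcal Q_{\mathbb Z}$ does not depend on the path. It satisfies $\kappa(\gamma\gamma')=\kappa(\gamma)|\gamma'+\kappa(\gamma')$, so the zeros of $\kappa$ form a subgroup.

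Monodromy is compatible with raising the rank. Each $\gamma\in\Gamma$ extends by the identity on $D$. The singularities $f_\lambda$ tend to zero on their divisors, so $f[F']$ has a limit at $z=0$. By (4.3) and (4.4) this limit is $f[\psi_0F]$. Displacing a generic path slightly away from $z=0$ gives
$$P_\gamma[\psi_0F]=P_\gamma[F']\big|_{z=0}.\tag{4.8}$$

Finally, consider crossing a wall through small positive values of $w\cdot t$. We use (4.1) and $\mathrm{Li}_3(e^{2\pi is})-\mathrm{Li}_3(e^{-2\pi is})=-\frac{(2\pi i)^3}6B_3(s)$. The series $f_+$ continues to $f_-+J$, where
$$J=\sum_w\Big[\tfrac14c(w)(w\cdot t)^2+\tfrac1{12}(w\cdot t)\big(\hat c(w)\xi-c(w)\big)\Big].\tag{4.9}$$

### 4.3 The Fricke monodromy

Write $\lambda\cdot X=l+w\cdot t+k\xi$, so that $\lambda^2=w^2-2kl$. On the locus $t=iy$ this vanishes when $w\cdot y=0$ and $ky^2=2l$. For $y\in\mathcal C$, the ray $i\mathbb R_+y$ therefore meets only divisors with $w=0$ and $kl>0$.

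Continue $f$ down this ray inside the complex line $t=sy$. Let $f^R$ and $f^L$ be the results of passing all singular points with $\operatorname{Re}s>0$ and with $\operatorname{Re}s<0$. Put $P^{R}=f^{R}|W-f$ and $P^L=f^L|W-f$.

*The even part.* The operation $\varphi(t)\mapsto-\overline{\varphi(-\bar t)}$ fixes (4.4) and exchanges the two paths. Hence $P^L(t)=-P^R(-t)$. So $P^R$ and $P^L$ have the same odd part $O$, and the even part of $P^R$ is $\frac12(f^R-f^L)|W$. By (4.7) this even part equals $\frac14\sum_{k,l>0}c_0(-kl)(l+k\xi)^2$.

*The odd part.* The map $W$ reverses the ray and exchanges its two sides. Going down and back along the right side gives $P^R|W=-P^L$. Thus $O|W=-O$, which means $O=(\mu\cdot t)(1+\xi)$ for a real vector $\mu$.

We show that $\mu$ is the same on both sides of a wall. Work on the locus $t=iy$ and modulo even polynomials. Divisors with $w=0$ or with $k=l=0$ have even monodromy and can be ignored.

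Start at large $y$ on the $+$ side. Going down and then crossing the wall gives $f_-|W+J|W-O_+$. Crossing first and then going down gives $f_-|W+J-O_-$. By (4.9) the first result exceeds the second by
$$O_--O_++\tfrac1{12}\sum_w\big(c(w)-\hat c(w)\big)(w\cdot t)(1+\xi).\tag{4.10}$$

This difference is also the monodromy of the loop that runs back along the second path and forward along the first. For each $w$ in (4.1) and each $k,l>0$, the quantity $l+k\xi+w\cdot t$ winds once clockwise along this loop, and $l+k\xi-w\cdot t$ winds once counterclockwise. By (4.7) the pair contributes $2c(\lambda)(w\cdot t)(l+k\xi)$.

Summing over $kl=j$ replaces $l+k\xi$ by $\sigma_1(j)(1+\xi)$. Since $1-E_2=24\sum\sigma_1(j)q^j$, the total is exactly the last term of (4.10). Hence $O_+=O_-$.

So $\mu$ does not depend on the chamber. It is then fixed by the subgroup $\Gamma_\Lambda\subset\Gamma$ that acts on $\Lambda$ alone. If $\Lambda=H\oplus K(-1)$ with $K\ne0$, the Eichler transvections along the two isotropic generators of $H$ have no common fixed vector, so $\mu=0$.

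For general $\Lambda$, apply (4.8) with the two Niemeier lattices. The displaced path differs from a ray in $\Lambda'$ only by loops around divisors whose $\Lambda^\vee$ component is zero. Their monodromies are even at $z=0$. Hence $24\mu=0$, and we have proved:

**Result 2.** *For every $\Lambda$, $F$ and chamber, continuation along the right side of the ray gives*
$$f|W-f=\tfrac14\sum_{k,l>0}c_0(-kl)\,(l+k\xi)^2 .\tag{4.11}$$
*In a heterotic vacuum the right side is $-\frac12(1+\frac12t^2)^2$.*

The S-T-U model gives an independent check. There $F=-2E_4E_6/\eta^{24}$, and (4.2) gives $p=\frac13U^3-T^2U-\frac{11}6TU^2$. Ramanujan's formula for $\zeta(3)$ shows that $s_U:U\mapsto-1/U$ has odd monodromy $-\frac53U+2T^2U+\frac{11}6T(U^2-1)$. By (4.9), the exchange $\varsigma:T\leftrightarrow U$ has odd monodromy $\frac16(T-U)(TU-1)$. These terms cancel in $W=s_U\varsigma s_U$.

### 4.4 Rationality

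Suppose first that $\Lambda$ contains a hyperbolic plane. By the Eichler criterion [19, Proposition 3.3], the group generated by the $\mathsf T_x$ and $W\mathsf T_xW$ is transitive on primitive vectors of given norm and given class in $L^\vee/L$. The stabilizer of $e_\sharp$ is generated by the shifts and $\Gamma_\Lambda$. So the shifts, $W$ and $\Gamma_\Lambda$ generate $\Gamma$.

Their monodromies are, respectively, $p(t+x)-p(t)$, the polynomial (4.11), and sums of terms (4.9). All of these lie in $\frac1{24}\mathcal Q_{\mathbb Z}$. For general $\Lambda$, the Niemeier lattices and (4.8) cost one more factor of 24.

**Result 3.** *For every $\Lambda$ and $F$, every $\gamma\in\Gamma$ and every path, $576\,P_\gamma\in\mathcal Q_{\mathbb Z}$.*

The proof is constructive. It computes $\kappa(\gamma)$ from finitely many Fourier coefficients of $F$.

## 5 Integrality of the monodromy

As in [11], the general prepotential with cubic growth is taken to be $f+Q$, where
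$$Q=\ell(t)\,\xi-\tfrac12a(t,t)-\tfrac1{24}b(t).$$
Here $\ell$ and $b$ are real linear forms, and $a$ is a real symmetric form. Write the cubic part as $p+\ell\xi=\frac16d(t,t,t)$.

Since $V[Q]=\ell(y)$, equation (4.5) holds with $V[f+Q]$ in place of $V[f]$, provided we add $-\pi i\,c_2(t)$ to the sum of $\mathrm{Li}_1$'s, with
$$c_2=24\,\ell .$$
So $c_2$ is the linear term of the holomorphic gravitational coupling. In a Calabi–Yau dual, $d$ is the intersection form and $c_2$ is the second Chern class.

**Result 4.** *Assume (E). All monodromies of $f+Q$ under $\Gamma$ are integral if and only if, for all $x,x',x''\in\Lambda$,*
$$d(x,x',x'')\in\mathbb Z,\qquad d(x,x,x')\equiv d(x,x',x')\ (\mathrm{mod}\ 2),\qquad 2d(x,x,x)+c_2(x)\in12\mathbb Z,\tag{5.1}$$
$$b(x)\equiv c_2(x)\ (\mathrm{mod}\ 24),\qquad a(x,x')\equiv\tfrac12d(x,x,x')\ (\mathrm{mod}\ 1).\tag{5.2}$$

The relations (5.1) are Wall's conditions [17] for the existence of a spin six-manifold with these invariants. Whenever they hold, (5.2) can be solved for $a$ and $b$.

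We write $\kappa_Q$ for the cocycle of $f+Q$. The proof has four steps.

*Step 1: shifts and inversion*

The monodromy of $\mathsf T_x$ is
$$\tfrac12d(x,t,t)+\big[\tfrac12d(x,x,t)-a(x,t)\big]+\big[\tfrac16d(x,x,x)-\tfrac12a(x,x)-\tfrac1{24}b(x)\big].$$
As observed in [10,11], it is integral for all $x$ exactly when $a$ obeys (5.2), and (5.1) holds with $b$ in place of $c_2$.

By Result 2, the monodromy of $W$ is (4.11) plus $\frac1{24}(b-c_2)(t)\,(1+\xi)$. Under (E), the polynomial (4.11) is integral. So $W$ has integral monodromy exactly when $b\equiv c_2$ mod 24.

This proves necessity. From now on we assume (5.1) and (5.2). Then $Q$ is rational, and $\kappa_Q$ vanishes on $W$, on $\mathsf T_x$ and on $\mathsf T'_x=W\mathsf T_{-x}W$. These elements do not generate $\Gamma$ in general, which is why the remaining steps are needed.

*Step 2: the monodromy is integral on a congruence subgroup*

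We use the following case of the congruence subgroup theorem [20]. For a rational quadratic form of signature $(2,q)$ with $q\ge6$, every finite index subgroup of an arithmetic subgroup of the spin group contains a congruence subgroup.

Raise the rank with $\psi=\prod_{i=1}^6\phi_{0,12}(\tau,z_i)$ from (A.3), for which $\psi_0=1$. By Result 3 the cocycle of $F'$ takes finitely many values. Its zeros therefore form a subgroup of finite index, which contains a congruence subgroup.

Let $\tilde\Gamma$ be the preimage of $\Gamma$ in $\mathrm{Spin}(L\otimes\mathbb Q)$. By (4.8), $\kappa$ vanishes on a congruence subgroup of $\tilde\Gamma$. The same holds for $\kappa_Q$ whenever $Q$ is rational.

Both cocycles thus extend continuously to the adelic closure $\hat\Gamma$ of $\tilde\Gamma$. By strong approximation, $\hat\Gamma$ is the product over all primes of the preimages in $\mathrm{Spin}$ of the local discriminant kernels.

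*Step 3: generators of the closure*

Fix a prime $\mathfrak p$ and work over $\mathbb Z_{\mathfrak p}$. Write $(\alpha,w,\beta)$ for $\alpha e_0+w+\beta e_\sharp$. Then
$$\mathsf T_x(\alpha,w,\beta)=(\alpha,\ w+\alpha x,\ \beta+w\cdot x+\tfrac12\alpha x^2),$$
and $\mathsf T'_x$ is given by the same formula with the roles of $\alpha$ and $\beta$ exchanged. We claim that every $\gamma$ in the local discriminant kernel is a product of such transvections and an isometry of $H$.

Let $x_1,\dots,x_n$ be a basis of $\Lambda$, with dual basis $\lambda_1,\dots,\lambda_n$. Let $\Lambda_i$ be the span of $x_i,\dots,x_n$. Suppose that $\gamma$ fixes $\lambda_1,\dots,\lambda_{i-1}$. Then $\gamma$ preserves $H\oplus\Lambda_i$, and $\gamma\lambda_i=(\alpha,\lambda_i+w,\beta)$ with $w\in\Lambda_i$ and $\alpha,\beta\in\mathbb Z_{\mathfrak p}$.

Since $\gamma\lambda_i\cdot\gamma x_i=1$, either $\alpha$ or $\beta$ is a unit, or $(\lambda_i+w)\cdot x$ is a unit for some $x\in\Lambda_i$. Applying $W$ or $\mathsf T'_x$ if necessary, we may assume that $\alpha$ is a unit.

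Now $\mathsf T_{-w/\alpha}$ gives $(\alpha,\lambda_i,\beta')$, and comparing norms shows $\beta'=0$. Then $\mathsf T'_{-\alpha x_i}$ gives $\lambda_i$. All these moves fix $\lambda_1,\dots,\lambda_{i-1}$. After $n$ steps an isometry of $H$ remains. Isometries of $H$ normalize the group generated by the transvections, so the claim follows.

The claim has two consequences.

- An element of $\Gamma$ of determinant one has unit spinor norm at every prime. Its spinor norm is positive because it preserves the tube, so it is trivial. Hence $\Gamma$ is generated by $W$ and the image of $\tilde\Gamma$.
- The group $\hat\Gamma$ is topologically generated by the transvections and by the elements $h_v\in\mathrm{Spin}(H)$, $v\in\hat{\mathbb Z}^\times$. Here $h_v$ multiplies $e_0$ and $e_\sharp$ by $v^{2}$ and $v^{-2}$.

It remains to prove $\kappa_Q(h_v)=0$.

*Step 4: the elements $h_v$*

Raise the rank with $\psi=\phi_{0,m}$ from (A.3), where $m=3$ or $m=4$. Then $\psi_0=4$ or $3$ respectively, and $\Lambda'=\Lambda\oplus\langle-2m\rangle$, with $\xi'=\xi-mz^2$. Primes denote quantities belonging to $F'$.

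The piecewise cubic $p'$ is even in $z$, and (4.1) gives its jump at $z=0$. In the chamber next to $\mathcal C$ with $\operatorname{Im}z>0$ we therefore have
$$p'=\psi_0\,p(t)+\nu(t)z^2+\tfrac16\delta_3z^3+\tfrac1{24}\delta_1z\,\xi',$$
$$\delta_3=\tfrac12\sum_{r>0}c'(r)r^3,\qquad\delta_1=\sum_{r>0}\hat c'(r)\,r .$$
Here $\nu$ is linear, and $c'(r)$ is the coefficient of $q^0e^{2\pi irz}$ in $F_{[0]}\psi$.

We first show that $\nu=0$. Write $\psi=\sum_r\psi_{[r]}\theta_{[r]}$ in terms of the theta functions of $\langle2m\rangle$. At $z=0$, the sum $\sum_r\theta_{[r]}\,\partial^S\psi_{[r]}$ is a modular form of weight two with no pole, so it vanishes. Hence $\Phi_{\Lambda'}(\partial^SF')$ restricts at $z=0$ to $\psi_0\Phi_\Lambda(\partial^SF)$. The second relation in (4.6), applied to both lattices, gives $\psi_0\Box p-\nu/m=\psi_0\Box p$, as required.

Now choose
$$Q'=-\tfrac1{24}\delta_1z(\xi'-1)-\tfrac14\delta_3z^2 .$$
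This choice has $b'=c_2'$, and $F'$ inherits (E). So by Step 1 the monodromy of $f'+Q'$ under $W$ is integral.

Its monodromy under $z\mapsto z+1$ is $\frac12\delta_3z^2+\frac1{24}(\delta_1-2\delta_3)$. By (E), every $c'(r)$ is even. Hence $\delta_3\in\mathbb Z$, and
$$\delta_1-2\delta_3\equiv\sum_{r>0}c'(r)(r-r^3)\equiv0\pmod{12}.$$
This monodromy is therefore integral too.

In $\mathrm{Spin}(H\oplus\langle-2m\rangle)\cong SL_2$, the shift of $z$ and its $W$-conjugate generate the same group as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\m&1\end{smallmatrix}\right)$. The $h_v$ are the diagonal matrices. For a unit $v=1+mx$ of $\hat{\mathbb Z}$,
$$\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\m&1\end{pmatrix}=\begin{pmatrix}1&0\\m/v&1\end{pmatrix}\begin{pmatrix}v&0\\0&v^{-1}\end{pmatrix}\begin{pmatrix}1&x/v\\0&1\end{pmatrix}.$$

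By Step 2 applied to $\Lambda'$, the cocycle $\kappa'_{Q'}$ is continuous. It therefore vanishes on $h_v$ for $v\equiv1$ mod $m$. It also vanishes on $h_{-1}$, which acts trivially. Every unit is $\pm1$ modulo 3 and modulo 4, so it vanishes on all $h_v$.

The polynomial $Q'$ vanishes at $z=0$. So (4.8) and continuity give $\psi_0\,\kappa(h_v)=0$. This holds for both $\psi_0=4$ and $\psi_0=3$, and thus $\kappa(h_v)=0$.

Finally, $h_v$ fixes $a(t,t)$ and multiplies $\ell\xi$ and $b/24$ by $v^{\pm2}$. The forms $24\ell$ and $b$ are integral, and $v^2\equiv1$ mod 24. So $Q|h_v-Q$ is integral and $\kappa_Q(h_v)=0$. This completes the proof of Result 4.

## 6 Application to rank three models and to Wilson lines

*Rank three*

Let $\Lambda=\langle2N\rangle$ and $p=\frac16\tilde d\,t^3$. The group $\Gamma$ acts as $\Gamma_0(N)$ extended by $t\mapsto-1/Nt$. By (4.6), $\tilde d=-4N\varrho$, where $\varrho$ is the Weyl vector of $\partial^SF$, defined by $|y|\Phi_\Lambda(\partial^SF)=8\sqrt2\,\pi\varrho\,y$ [14].

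The fifth derivative of $f$ is a meromorphic modular form of weight six. By Result 3, its period polynomials are rational for every $N$, up to the coboundary of the $\zeta(3)$ term.

Here $d=\tilde d+\frac14Nc_2$. The conditions (5.1) say that $d\in\mathbb Z$ and $c_2=12k-2d$ for an integer $k$, so that $2\tilde d=(N+2)d-6Nk$. Under (E), a prepotential with integral monodromy therefore exists if and only if
$$2\tilde d\in\gcd(N+2,12)\,\mathbb Z .\tag{6.1}$$
This one congruence replaces the numerical evaluation of periods on generators of $\Gamma_0(N)$, whatever the genus of that group.

For example, take $N=1$ and $F=-2q^{-1}+252+\dots$, so that $\partial^SF=\frac74q^{-1}+\frac{75}2+\dots$. The forms beginning with $q^{-1}+0$ and with $1$ have Borcherds products $(j-1728)^{1/2}$ and $\eta^2$. Hence $\varrho=-\frac78+\frac{25}8=\frac94$ and $\tilde d=-9$. This agrees with $d=4$ and $c_2=52$ for the degree 12 hypersurface in $\mathbb P_{1,1,2,2,6}$ [13].

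*Wilson lines*

Let $\Lambda=H\oplus K(-1)$ and assume (E). Then a prepotential with integral monodromy exists if and only if, for $\epsilon=0$ or $\epsilon=1$,
$$\Xi=\tfrac1{12}\Sigma+\tfrac\epsilon2C_K\quad\text{is an even integral form on }K.\tag{6.2}$$
Here $C_K$ is the bilinear form of $K$.

To see this, write the cubic part as $p_0+\ell'\xi$, with $p_0$ from (4.2). The conditions on $d_{TUz}$, $d_{TTU}$ and $d_{TUU}$ force $\ell'\equiv\frac\epsilon2(T+U)$ modulo $\Lambda^\vee$. Integral shifts of $\ell'$ do not affect (5.1), so we take equality. Then $d_{Uzz}=-\Xi$ and $d_{UUz}=0$, which makes (6.2) necessary.

Conversely, assume (6.2). The integer $A_2$ is even by (E), and $\hat\Sigma\equiv\Sigma$ mod 24. So $\Xi'=-d_{Tzz}=\frac1{12}\hat\Sigma+\frac12(A_2+\epsilon)C_K$ is also even and integral.

For $z\in K$ with $z^2=2k$, let $s_j=\sum_{r>0}c(r)(r\cdot z)^j$. By (6.2) and (A.1),
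$$s_2=12\,\Xi(z,z)-12\epsilon k,\qquad s_4=12k\big(\Xi'(z,z)-\epsilon k\big).$$
Thus $s_2\equiv s_4$ mod 24. A product of four consecutive integers is divisible by 24, so $2(s_3-s_1)\equiv s_2-s_4\equiv0$ mod 24.

This is the last condition of (5.1) on $K$. The second and third differences of the even-valued function $\frac16(s_3-s_1)$ give the other two conditions on $K$. In the $T$ and $U$ directions, $2d+c_2$ is congruent mod 12 to $0$ and to $2(A_3-A_1)$. The latter vanishes because $\sigma_3\equiv\sigma_1$ mod 6. Since $2d(x,x,x)+c_2(x)$ is additive mod 12, all of (5.1) follows.

For $K=A_1$ with $h$ half-hypermultiplet doublets, $\Sigma=h-8$. Then (6.2) reads $h\equiv8$ mod 12. This congruence was found to be necessary in [9], and it is the six dimensional global anomaly condition for $SU(2)$ [22]. Result 4 shows that it suffices for the whole of $\Gamma$.

## 7 Conclusions

Equation (3.6) extracts the one loop prepotential from the Kähler metric at any rank. Its solution (4.4) has the exact Fricke monodromy (4.11), and all its monodromies under $\Gamma$ are rational with a universal denominator.

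Integrality of the monodromy under $\Gamma$ is equivalent to Wall's conditions together with the Calabi–Yau values of the linear and quadratic terms. No type IIA geometry was assumed. In particular $b\equiv c_2$ mod 24 follows from heterotic T-duality for every $\Lambda$.

Our analysis is perturbative. Sections four to six also require $L$ to contain a unimodular hyperbolic plane. Dualities that act nontrivially on $L^\vee/L$, such as the other Atkin–Lehner involutions studied in [12], are not covered and can impose further conditions.

## Appendix A: Relations for Jacobi forms

Let $\Lambda=H\oplus K(-1)$. The series $\phi(\tau,z)=\sum_rF_{[r]}q^{r^2/2}e^{2\pi ir\cdot z}$ is a Jacobi form of weight $-2$. The term of degree four in $z$ of $e^{\pi^2E_2z^2/6}\phi(\tau,z)$ is weakly holomorphic of weight two, so its constant term vanishes:
$$\sum_rc(r)(r\cdot z)^4-\tfrac12z^2\sum_r\hat c(r)(r\cdot z)^2+\tfrac1{48}(z^2)^2[E_2^2\phi]_0=0 .\tag{A.1}$$

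Write $\phi(\tau,0)=\sum\phi_kq^k$. The symmetry $r\to-r$ gives $\phi_k\equiv c_0(k)$ mod 2. Let $A_1$, $A_2$ and $A_3$ be the sums over $k>0$ of $\phi_{-k}$ weighted by $\sigma_1(k)$, $k\sigma_1(k)$ and $\sigma_3(k)$ respectively. From $[E_4\phi]_0=0$ and $E_2^2=E_4+12q\partial_qE_2$ we get
$$[\phi]_0=-240A_3,\qquad[E_2\phi]_0=-240A_3-24A_1,\qquad[E_2^2\phi]_0=-288A_2 .\tag{A.2}$$

The weight zero Jacobi forms used in section five are the theta quotients [21]
$$\phi_{0,3}=\frac{\theta_1(2z)^2}{\theta_1(z)^2},\qquad\phi_{0,4}=\frac{\theta_1(3z)}{\theta_1(z)},\qquad\phi_{0,12}=\frac{\theta_1(z)\,\theta_1(6z)}{\theta_1(2z)\,\theta_1(3z)} .\tag{A.3}$$
Their indices are 3, 4 and 12, and their values at $z=0$ are 4, 3 and 1. By the triple product formula they are holomorphic and even in $z$, with integer coefficients and no negative powers of $q$.
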